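# Optimal finite-size bounds and phase transitions in sparse spiked matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a rank-one matrix in gaussian noise when the hidden vector has $n\rho_n$ non-zero components on average. Barbier and Macris proved the replica formula for the mutual information of this model when $\rho_n=\Theta(n^{-\beta})$ with $\beta<1/6$, with relative error about $n^{-(1-6\beta)/7}$. We prove it whenever $n\rho_n\to+\infty$, with relative error $O((n\rho_n)^{-1/2})$, and show that this rate is attained at the phase transition. The non-zero components need only a finite fourth moment. We compute the limiting minimum mean-square error for every such distribution, characterise the distributions with a $0$–$1$ transition, and find a gaussian profile in the critical window. For the spiked covariance model we prove the replica formula and the $0$–$1$ transition at all these sparsities. The main tool is a dimension-free formula for the spiked Wigner model with an arbitrary prior on $\mathbb R^n$.

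## 1 Introduction

Sparse principal component analysis looks for a direction of large variance that involves few coordinates. Its statistical limits are usually studied in two Bayesian models. In the *sparse spiked Wishart model* the data is a noisy version of a rectangular matrix $U\otimes V$ with $V$ sparse. When $U$ is gaussian this is the spiked covariance model. In the *sparse spiked Wigner model* the data is a noisy version of $X\otimes X$ with $X$ sparse.

This paper concerns the mutual information and the minimum mean-square error (MMSE) of both models when the fraction $\rho_n$ of non-zero components tends to zero.

### 1.1 Background

For a prior that does not depend on the dimension, the mutual information per variable converges to the extremum of an explicit potential. This *replica formula* was predicted by statistical physics, see [4], and proved in [5, 6, 7, 8].

Barbier and Macris [1] extended it to $\rho_n=\Theta(n^{-\beta})$ by adaptive interpolation. In the Wigner case they need $\beta<1/6$ and obtain the relative error $(\ln n)^{1/3}n^{-(1-6\beta)/7}$. In the Wishart case they need $\beta<1/3$ and obtain $(\ln n)^{1/3}n^{-(2-6\beta)/9}$. The sequel with Rush [2] has the same Wigner bound and suggests that the restriction on $\beta$ comes from the method. Both papers leave open the classification of the transitions for non-binary signals.

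### 1.2 Our contributions

Theorem 1 bounds the error of the Wigner formula, with explicit constants, for every dimension, sparsity and signal strength. In the regime of [1] it gives the rate $n^{-(1-\beta)/2}$ for all $\beta<1$. Theorem 2 classifies the transitions. Theorem 3 describes the critical window and computes the exact leading error at the transition, which shows that the rate of theorem 1 is optimal.

Theorem 4 treats the Wishart model with a centred factor $U$. It replaces the error of [1] by $\sqrt{\ln n/n}$, for all vanishing sparsities with a diverging number of non-zero components.

The Wigner results follow from theorem 5 in appendix A, which holds for any prior on $\mathbb R^n$ with a finite fourth moment. There the potential is optimised separately for each realisation of the signal. The proof uses no concentration of the overlap or of the free energy of the matrix model.

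### 1.3 Related work

Niles-Weed and Zadik [3] proved the $0$–$1$ transition of the Wigner model at all sub-linear sparsities, for Bernoulli and Bernoulli-Rademacher signals with a fixed support size. Their second moment method gives the leading order for these two priors. It gives no rate or critical window. Luneau, Barbier and Macris [13] found staircase MMSE curves in generalised linear models, for finitely supported priors and $\beta<1/9$. Formula (6) below is a matrix counterpart of theirs.

For a fixed bounded prior, El Alaoui and Krzakala [9] proved the rate $\ln n/\sqrt n$. Theorem 1 removes the logarithm. Away from the transitions, corrections of order $1/n$ for a fixed prior are computed in [10]. Priors with dependent components are treated in [11, 12] under concentration assumptions. For independent components the non-asymptotic bound of Reeves [11] has the rate $n^{-1/5}$.

Our proofs borrow several ideas. The upper bound on the mutual information conditions the interpolation of [5]. The lower bound starts, as in [9], by discretising the overlap and applying a gaussian comparison of Guerra–Kahane type [14, 15]. The new step is to keep all values of the overlap in one interpolation, coupled by a Brownian motion. The Brownian vector channel is that of stochastic localisation [16], and it appears in [11] for another purpose. Lemma 5 adapts the argument behind Talagrand's positivity principle [17]. The Poisson interpolation of appendix B comes from diluted spin glasses [18].

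## 2 Sparse spiked matrix models: setting and main results

### 2.1 Sparse spiked Wigner matrix model

Let $A\sim p_X$, where $p_X$ does not depend on $n$ and
$$\mathbb P(A=0)=0,\qquad \mathbb EA^2=1,\qquad \kappa=\mathbb EA^4<\infty .$$
The signal $X\in\mathbb R^n$ has i.i.d. components of law $P_{X,n}=\rho\,p_X+(1-\rho)\delta_0$. The data is
$$W_{ij}=\sqrt{\lambda/n}\,X_iX_j+Z_{ij},\qquad 1\le i<j\le n,$$
with independent standard gaussian noise. We usually omit the index $n$ of $\rho$ and $\lambda$, and write
$$k=n\rho,\qquad L=|\ln\rho|,\qquad \Lambda=\lambda\rho .$$
Throughout, $z\sim\mathcal N(0,1)$. The potential is
$$i^{\rm pot}_n(q)=\frac\lambda4(q-\rho)^2+I(X_1;\sqrt{\lambda q}\,X_1+z).\tag{1}$$

**Theorem 1 (Sparse spiked Wigner model).** *For all $n\ge2$, $\lambda>0$ and $\rho\in(0,1]$,*
$$\Big|I(X;W)-n\inf_{q\in[0,\rho]}i_n^{\rm pot}(q)\Big|\le\frac32\Lambda\sqrt{\kappa k}+20\sqrt{\Lambda(k+\kappa)}+\frac{\kappa\Lambda}2 .\tag{2}$$
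*In particular, if $\lambda=4\gamma|\ln\rho|/\rho$ and $1/n\le\rho\le1/2$, then*
$$\frac1{\rho|\ln\rho|}\Big|\frac1nI(X;W)-\inf_{q\in[0,\rho]}i_n^{\rm pot}(q)\Big|\le\frac{C(\gamma,\kappa)}{\sqrt{n\rho}} .\tag{3}$$

The phase transitions occur in the regime
$$\lambda=\frac{4\gamma L}{\rho},\qquad \gamma>0,\qquad\rho\to0,\qquad k\to+\infty .\tag{4}$$
To describe them, let ${\rm mmse}_n(\gamma)=k^{-2}\,\mathbb E\|X\otimes X-\mathbb E[X\otimes X|W]\|_{\rm F}^2$ and
$$\phi(\gamma)=\max_{u\in[0,1]}\big\{\mathbb E(2\gamma uA^2-1)_+-\gamma u^2\big\}.\tag{5}$$
For $b\in[0,\infty]$ put $\pi(b)=\mathbb P(|A|\ge b)$ and $w(b)=\mathbb E[A^2\,\mathbb I(|A|\ge b)]$.

**Theorem 2 (Classification of the transitions).** *In the regime (4),*
$$\frac{I(X;W)}{kL}\longrightarrow\gamma-\phi(\gamma)=\min_{b\in[0,\infty]}\big\{\pi(b)+\gamma(1-w(b)^2)\big\}.\tag{6}$$
*Outside a countable set of $\gamma$ the maximiser $u_*(\gamma)$ in (5) is unique, and then ${\rm mmse}_n(\gamma)\to1-u_*(\gamma)^2$. This limit has the following properties.*

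1. *It equals $1$ below $\gamma_c=\inf_{b:\,w(b)>0}\pi(b)/w(b)^2$ and has a jump at $\gamma_c$. Moreover $1/\kappa\le\gamma_c\le1$.*
2. *It takes only the values $1$ and $0$ if and only if $w(b)^2\le\pi(b)$ for all $b$. In that case $\gamma_c=1$.*
3. *It is a finite staircase if $p_X$ has finite support.*

For example, if $A^2$ is uniform on $\{2/3,4/3\}$, the transition is $0$–$1$ although the signal is not binary. If $A^2$ is uniform on $\{1/2,3/2\}$, the limit takes the values $1$, $7/16$ and $0$, with jumps at $8/9$ and $8/7$.

The next result describes a jump at finite $n$. Let $\Phi$ be the standard gaussian distribution function.

**Theorem 3 (Critical window and optimality).** *Let $\rho\to0$ and $k\to+\infty$. Suppose that at $\gamma_*$ the problem (5) has exactly two maximisers $u_-<u_+$. Put*
$$\Delta=u_+^2-u_-^2,\qquad\sigma^2=\mathbb E\Big[\big((2\gamma_*u_+A^2-1)_+-(2\gamma_*u_-A^2-1)_+\big)^2\Big].$$
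*Then $\sigma>0$, and there is a sequence $\gamma_n\to\gamma_*$ along which (1) has, for large $n$, two global minimisers $q_n^\pm$ with $q_n^\pm/\rho\to u_\pm$. For any such sequence and every $\tau\in\mathbb R$,*
$${\rm mmse}_n\Big(\gamma_n+\frac\tau{\sqrt k}\Big)\longrightarrow1-u_-^2-\Delta\,\Phi\Big(\frac{\tau\Delta}\sigma\Big).\tag{7}$$
*At $\gamma=\gamma_n$,*
$$\frac{\sqrt{n\rho}}{\rho|\ln\rho|}\Big(\frac1nI(X;W)-\inf_{q\in[0,\rho]}i_n^{\rm pot}(q)\Big)\longrightarrow-\frac\sigma{\sqrt{2\pi}} .\tag{8}$$

For Bernoulli and Bernoulli-Rademacher signals the hypothesis holds with $\gamma_*=1$, $u_-=0$ and $u_+=1$. Then $\sigma=1$ and the profile (7) is $1-\Phi(\tau)$. Note that the window is centred at $\gamma_n$ and not at its limit. The constant in (3) is bounded for bounded $\gamma$, and by (8) no bound with this uniformity can have a better rate.

### 2.2 Sparse spiked Wishart model

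The data is now the $n\times m$ matrix $W=\sqrt{\lambda/n}\,U\otimes V+Z$, where $m=\alpha_nn$ and $Z$ has i.i.d. standard gaussian entries. The vectors $U$ and $V$ are independent, with i.i.d. components.

The law of $V_1$ is $\rho_Vp_V+(1-\rho_V)\delta_0$, where $p_V$ satisfies the assumptions made on $p_X$. The law $P_U$ of $U_1$ is one of the following:

- $\mathcal N(0,1)$, in which case we set $\rho_{U,n}=1$;
- $\rho_{U,n}p_U+(1-\rho_{U,n})\delta_0$, where $p_U$ is fixed and has bounded support, mean $0$ and variance $1$.

For this model $k=m\rho_V$ and $L=|\ln\rho_V|$. The regime is
$$\alpha_n\to\alpha>0,\quad\rho_{U,n}\to\rho_U>0,\quad\rho_V\to0,\quad k\to+\infty,\quad\lambda=\sqrt{\frac{4\gamma L}{\alpha_n\rho_V}},\tag{9}$$
and the potential is
$$i_n^{\rm pot}(q_U,q_V)=\frac{\lambda\alpha_n}2(q_U-\rho_{U,n})(q_V-\rho_V)+I(U_1;\sqrt{\lambda\alpha_nq_V}\,U_1+z)+\alpha_nI(V_1;\sqrt{\lambda q_U}\,V_1+z).$$

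**Theorem 4 (Sparse spiked Wishart model).** *In the regime (9) there is a constant $C$ such that, for large $n$,*
$$\frac1{\sqrt{\rho_VL}}\Big|\frac1nI((U,V);W)-\inf_{q_U\in[0,\rho_{U,n}]}\sup_{q_V\in[0,\rho_V]}i_n^{\rm pot}(q_U,q_V)\Big|\le C\sqrt{\frac{\ln n}n}.\tag{10}$$
*Define $\phi$ and $u_*$ by (5) with $A\sim p_V$, and let $\tilde\gamma=\rho_U^2\gamma$. Then*
$$I((U,V);W)=\tfrac12\lambda\rho_{U,n}k-kL\,\big(\phi(\tilde\gamma)+o(1)\big).\tag{11}$$
*If $u_*(\tilde\gamma)$ is unique, then $k^{-2}\,\mathbb E\|V\otimes V-\mathbb E[V\otimes V|W]\|_{\rm F}^2\to1-u_*(\tilde\gamma)^2$.*

The transition appears only in the second term of (11). The error bound of [1] is smaller than this term only for $\beta<4/21$, whereas (10) is smaller throughout (9). For gaussian $U$ and binary $V$, theorem 4 proves the $0$–$1$ transition derived heuristically in [1].

The Wishart theorem of [1] also allows a non-centred $U$ or a constant $\rho_V$, which theorem 4 does not. We do not claim that (10) is optimal.

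## 3 Analysis by a Brownian interpolation: the Wigner case

In this section the law $P$ of $X\in\mathbb R^n$ is arbitrary, with $0<\mathbb E\|X\|^4<\infty$. We prove two bounds on the mutual information, which are combined in appendix A. They use lemmas 3 and 5 of appendices C and D, and the standard facts (G1)–(G4) listed in appendix F.

### 3.1 The interpolating model.

Fix $a>0$, and let $G$ be an $n\times n$ matrix with i.i.d. standard gaussian entries. We consider
$$Y=\sqrt{a/2}\,X\otimes X+G,\qquad\mathcal E=a\,\mathbb E\|X\|^4,\qquad T=a\|X\|^2 .$$
By (G1), $I(X;Y)=\mathcal E/4-F$, where $F=\mathbb E\ln\mathcal Z$ and
$$\mathcal Z=\int dP(x)\exp\Big\{\sqrt{a/2}\;x\cdot Gx+\frac a2(x\cdot X)^2-\frac a4\|x\|^4\Big\}.$$

Let $(B_r)_{r\ge0}$ be an independent standard Brownian motion in $\mathbb R^n$. The vector channel, its partition function and its posterior mean are
$$y_r=rX+B_r,\qquad\mathcal Z_r=\int dP(x)\,e^{x\cdot y_r-r\|x\|^2/2},\qquad\hat x_r=\mathbb E[X|y_r].$$
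We define a potential that depends on the realisation of the signal:
$$\psi_X(r)=\mathbb E[\ln\mathcal Z_r|X],\qquad\Psi_X(r)=\psi_X(r)-\frac{r^2}{4a},\qquad\Psi_X^*=\sup_{r\ge0}\Psi_X(r).$$
By (G3), $\psi_X$ is absolutely continuous, $\psi_X(0)=0$, and
$$\psi_X'(r)=\mathbb E\big[X\cdot\hat x_r-\tfrac12\|\hat x_r\|^2\,\big|\,X\big]\le\tfrac12\|X\|^2,\qquad\text{so}\qquad\Psi_X'(r)\le\frac{T-r}{2a}.\tag{12}$$
Hence the supremum is attained in $[0,T]$, and $0\le\mathbb E\Psi_X^*\le\mathcal E/4$.

Now condition on $X$. A configuration of the interpolating model is a pair $(x,r)\in\mathcal A\times\mathcal R$, where
$$\mathcal A=\{x:\|x\|\le\|X\|,\ x\cdot X\ge-a^{-1/2}\},\qquad\mathcal R=\{0,\sqrt a,2\sqrt a,\dots\}\cap[0,T].$$
Lemma 5 implies that $P(\mathcal A)>0$ almost surely. Let $\eta$ be a further independent real Brownian motion. For $t\in[0,1]$ define the centred gaussian field
$$H_t(x,r)=\sqrt{1-t}\,\Big(\sqrt{a/2}\;x\cdot Gx+\eta\big(r^2/(2a)\big)\Big)+\sqrt t\;x\cdot B_r,$$
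and the interpolating free energy
$$\varphi_X(t)=\mathbb E\Big[\ln\sum_{r\in\mathcal R}\int_{\mathcal A}dP(x)\exp\Big\{H_t(x,r)-\frac12{\rm Var}\,H_t(x,r)+r\,x\cdot X-\frac{r^2}{4a}\Big\}\,\Big|\,X\Big].$$
We write $\langle-\rangle_t$ for the associated Gibbs average.

**Lemma 1 (Boundary values).** *We have*
$$\mathbb E\varphi_X(0)\ge F-\tfrac52-2\ln(3+2\sqrt{\mathcal E}),\qquad\mathbb E\varphi_X(1)\le\mathbb E\Psi_X^*+19\sqrt{\mathcal E}+\ln(1+\sqrt{\mathcal E}).$$

*Proof.* Let $\mathcal Z_{\mathcal A}$ be the integral $\mathcal Z$ restricted to $\mathcal A$. The ratio $\mathcal Z_{\mathcal A}/\mathcal Z$ is the posterior mass of $\mathcal A$. Since $\sqrt a\,\mathbb E\|X\|^2\le\sqrt{\mathcal E}$, lemma 5 with $\epsilon=a^{-1/2}$ gives
$$\mathbb E\ln\mathcal Z_{\mathcal A}\ge F-2-2\ln(3+2\sqrt{\mathcal E}).$$
For $x\in\mathcal A$, the number $a\,x\cdot X$ lies in $[-\sqrt a,T]$. It is therefore within $\sqrt a$ of some $r\in\mathcal R$, and
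$$\sum_{r\in\mathcal R}e^{r\,x\cdot X-r^2/(2a)}=e^{\frac a2(x\cdot X)^2}\sum_{r\in\mathcal R}e^{-(r-a\,x\cdot X)^2/(2a)}\ge e^{\frac a2(x\cdot X)^2-\frac12}.$$
We have $\frac12{\rm Var}\,H_0=\frac a4\|x\|^4+\frac{r^2}{4a}$. A log-partition function is convex in its field, so by Jensen's inequality deleting $\eta$ from the exponent can only decrease $\varphi_X(0)$. Thus $\mathbb E\varphi_X(0)\ge\mathbb E\ln\mathcal Z_{\mathcal A}-\frac12$, which proves the first bound.

At $t=1$ we drop the restriction to $\mathcal A$ and obtain
$$\varphi_X(1)\le\mathbb E\Big[\ln\sum_{r\in\mathcal R}\mathcal Z_re^{-r^2/(4a)}\Big|X\Big]\le\ln|\mathcal R|+\Psi_X^*+\mathbb E\Big[\max_{r\in\mathcal R}\big(\ln\mathcal Z_r-\psi_X(r)\big)\Big|X\Big].$$
Since $|\mathcal R|\le1+\sqrt a\|X\|^2$, Jensen's inequality and lemma 3 give the second bound. ∎

### 3.2 Fundamental sum rule.

**Proposition 1 (Sum rule).** *With $(x,r)$ and $(x',r')$ two replicas,*
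$$\varphi_X(0)=\varphi_X(1)-\frac1{4a}\int_0^1dt\;\mathbb E\Big[\big\langle\big(a\,x\cdot x'-\min(r,r')\big)^2\big\rangle_t\,\Big|\,X\Big].$$

*Proof.* The covariances of $H_0$ and $H_1$ are
$$C_0=\frac a2(x\cdot x')^2+\frac{\min(r,r')^2}{2a},\qquad C_1=\min(r,r')\;x\cdot x' .$$
The configuration space is bounded, so we may differentiate and use gaussian integration by parts. The one-replica term is cancelled by the derivative of $\frac12{\rm Var}\,H_t$. This leaves $\varphi_X'(t)=\frac12\mathbb E[\langle C_0-C_1\rangle_t|X]$. Finally $C_0-C_1=(a\,x\cdot x'-\min(r,r'))^2/(2a)$. ∎

The process $\eta$ serves to complete this square when $r\ne r'$.

### 3.3 Upper bound: conditioned linear interpolation path.

**Proposition 2 (Upper bound).** *We have $I(X;Y)\le\mathcal E/4-\mathbb E\Psi_X^*+\frac32+\ln(1+\mathcal E)$.*

*Proof.* We first recall the bound of [5], which holds for any prior. Fix $r\ge0$. Observe the matrix channel with parameter $(1-t)a$ together with $y_{tr}$, and let $F_t$ be the expected log-partition function. By (G1),
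$$-\frac{dF_t}{dt}=\mathbb E\Big[\frac a4\|\langle x\otimes x\rangle\|_{\rm F}^2-\frac r2\|\langle x\rangle\|^2\Big]\ge\mathbb E\Big[\frac a4\|\langle x\rangle\|^4-\frac r2\|\langle x\rangle\|^2\Big]\ge-\frac{r^2}{4a},$$
where the bracket is the posterior average. Hence
$$F\ge D\big({\rm Law}(y_r)\,\|\,{\rm Law}(B_r)\big)-\frac{r^2}{4a}.\tag{13}$$

Put $\delta=(\mathbb E\|X\|^4)^{-1/2}$. Let $N=N(X)$ be the smallest maximiser of $j\mapsto\Psi_X(j\delta)$ among the integers $0\le j\le T/\delta$. Rounding a maximiser of $\Psi_X$ downwards and using (12) gives
$$\Psi_X(N\delta)\ge\Psi_X^*-\delta\|X\|^2/2 .$$
Also $\mathbb EN\le\mathcal E$. The geometric law maximises the entropy at a given mean, so $H(N)\le1+\ln(1+\mathcal E)$.

Let $F^{(j)}$ be the value of $F$ for the prior conditioned on $N=j$. We apply (13) to this prior with $r=j\delta$. We then apply (G2) to the likelihood ratio $\mathcal Z_{j\delta}$ of the *unconditioned* prior. This gives
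$$F^{(j)}\ge\mathbb E[\Psi_X(j\delta)\,|\,N=j].$$
The inequality $I(X;Y)\le I(X;Y|N)+H(N)$ reads $F\ge\sum_j\mathbb P(N=j)F^{(j)}-H(N)$. Therefore $F\ge\mathbb E\Psi_X^*-\frac12-H(N)$. ∎

### 3.4 Lower bound: Brownian interpolation path.

**Proposition 3 (Lower bound).** *We have $I(X;Y)\ge\mathcal E/4-\mathbb E\Psi_X^*-19\sqrt{\mathcal E}-5-3\ln(1+\sqrt{\mathcal E})$.*

*Proof.* Proposition 1 gives $\varphi_X(0)\le\varphi_X(1)$. Take expectations, apply lemma 1, and use $\frac52+2\ln3\le5$. ∎

# Appendices

## A General results on the mutual information

### A.1 Arbitrary priors

**Theorem 5 (Spiked Wigner model with an arbitrary prior).** *For every $n$, every $a>0$ and every prior on $\mathbb R^n$ with a finite fourth moment,*
$$\Big|I(X;Y)-\frac{\mathcal E}4+\mathbb E\sup_{r\ge0}\Big\{\psi_X(r)-\frac{r^2}{4a}\Big\}\Big|\le20\sqrt{\mathcal E},\qquad\mathcal E=a\,\mathbb E\|X\|^4 .$$

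*Proof.* The left side equals $|F-\mathbb E\Psi_X^*|$, and both terms lie in $[0,\mathcal E/4]$. This settles the case $\sqrt{\mathcal E}\le80$. Otherwise $5+3\ln(1+\sqrt{\mathcal E})\le\sqrt{\mathcal E}$, and propositions 2 and 3 give the result. ∎

### A.2 Product priors: proof of theorem 1

Take $P=P_{X,n}^{\otimes n}$ and $a=\lambda/n$, so that $\Lambda=ak$. The variables $(Y_{ij}+Y_{ji})/\sqrt2$ for $i<j$ form a copy of $W$, and the antisymmetric part of $Y$ is pure noise. The diagonal adds at most $\frac a4n\mathbb EX_1^4=\kappa\Lambda/4$ to the mutual information. Moreover ${\rm Var}\|X\|^2\le\kappa k$, so $0\le\mathcal E-\Lambda k\le\kappa\Lambda$. Theorem 5 therefore gives
$$\Big|I(X;W)-\frac{\Lambda k}4+\mathbb E\Psi_X^*\Big|\le20\sqrt{\Lambda(k+\kappa)}+\frac{\kappa\Lambda}4 .\tag{14}$$

The vector channel factorises: $\psi_X(r)=\sum_i\psi(r,X_i)$, where
$$\psi(r,x)=\mathbb E\ln\int dP_{X,n}(x')\,e^{rxx'+\sqrt r\,zx'-rx'^2/2}.$$
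Put $\psi(r)=\mathbb E\psi(r,X_1)$. By (G1) and the substitution $r=\lambda q$,
$$n\inf_{q\in[0,\rho]}i_n^{\rm pot}(q)=\frac{\Lambda k}4-\Psi^*,\qquad\Psi^*=\max_{0\le r\le\Lambda}\Big\{n\psi(r)-\frac{r^2}{4a}\Big\}.\tag{15}$$
By (12), $\Psi_X(r)-\Psi_X(\Lambda)\le(T-\Lambda)^2/(4a)$ for $r\ge\Lambda$. Hence
$$0\le\mathbb E\Psi_X^*-\mathbb E\max_{r\le\Lambda}\Psi_X(r)\le\frac a4{\rm Var}\|X\|^2\le\frac{\kappa\Lambda}4 .\tag{16}$$
Lemma 4 gives $0\le\mathbb E\max_{r\le\Lambda}\Psi_X(r)-\Psi^*\le\frac32\Lambda\sqrt{\kappa k}$. Together with (14)–(16), this proves (2). For (3), put $\Lambda=4\gamma L$, divide by $kL$, and use $k\ge1$ and $L\ge\ln2$. ∎

## B Proof of theorem 4 by interpolation in the number of rows

Here we prove (10). The other two claims of the theorem are proved in appendix E.3. We take $n$ large, and $C$ denotes constants that do not depend on $n$. The arguments are unchanged if $\gamma$ is replaced by a sequence with a positive limit.

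### B.1 The interpolating model.

Put $a=\lambda/n$ and $\theta=ak$. By (9),
$$\theta\to0,\qquad\lambda\theta=4\gamma L,\qquad n\theta^2=4\gamma kL,\qquad L\le\ln m\le kL .\tag{17}$$
Let $P$ be the law of $V$, and define $\psi_V$ and $\psi$ as in appendix A.2, with $m$ components. For the other factor put
$$g(s)=\mathbb E\ln\int dP_U(u)\,e^{suU_1+\sqrt s\,zu-su^2/2}.$$
By (G1) and the assumptions on $P_U$,
$$g(0)=g'(0)=0,\qquad0\le g'\le\rho_{U,n}/2,\qquad0\le g''\le C .$$
Also $g''(s)\to\rho_U^2/2$ as $s\to0$ and $n\to\infty$.

Let $Q$ be the standard gaussian measure on $\mathbb R^m$. Given $V=v$, the rows $W_i$ are independent, with density
$$\ell_v(y)=\int dP_U(u)\,e^{\sqrt a\,u\,v\cdot y-au^2\|v\|^2/2}$$
with respect to $Q$. Note that $D(\ell_vQ\|Q)=g(a\|v\|^2)$. Let $\mathcal Z=\int dP(v)\prod_{i\le n}\ell_v(W_i)$ and $F=\mathbb E\ln\mathcal Z$. With $r=\lambda q_U$ and $s=\lambda\alpha_nq_V$, (G1) gives
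$$I((U,V);W)=\tfrac12\lambda\rho_{U,n}k-F,\qquad n\inf\sup i_n^{\rm pot}=\tfrac12\lambda\rho_{U,n}k-F^*,$$
where
$$F^*=\max_{0\le r\le\lambda\rho_{U,n}}\{m\psi(r)+\Gamma(r)\}\ge0,\qquad\Gamma(r)=\min_{0\le s\le\theta}\Big\{ng(s)-\frac{rs}{2a}\Big\}.\tag{18}$$
So (10) amounts to $|F-F^*|\le C\sqrt{kL\ln n}$.

At time $t$, both interpolations below use $N_t\sim{\rm Poisson}((1-t)n)$ rows and a vector channel of strength $tr$. If a sequence $(c_j)$ has increments bounded by $c$ in absolute value, then
$$\frac d{dt}\mathbb Ec_{N_t}=-n\,\mathbb E[c_{N_t+1}-c_{N_t}],\qquad|\mathbb Ec_{N_0}-c_n|\le c\sqrt n .\tag{19}$$

### B.2 The effect of one row.

Let $Z_i$ be the $i$-th row of $Z$, and define
$$\ell_{v,s}(Z_i,U_i)=\int dP_U(u)\,e^{\sqrt a\,u\,v\cdot Z_i+suU_i-au^2\|v\|^2/2}.\tag{20}$$
This equals $\ell_v(W_i)$ when $s=a\,v\cdot V$.

**Lemma 2 (Adding one row).** *Let $\langle-\rangle$ be the average over $v$ under a probability measure with a finite second moment, and let $\hat v=\langle v\rangle$.*

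1. *We have $g(a\|\hat v\|^2)\le D(\langle\ell_v\rangle Q\|Q)\le\langle g(a\|v\|^2)\rangle$.*
2. *There is $c_0>0$, independent of $n$, such that if $0\le s\le c_0$ and $a\|v\|^2\le c_0$ on the support, then*
$$\mathbb E\ln\langle\ell_{v,s}(Z_1,U_1)\rangle\le g(s)-g'(s)\big(a\|\hat v\|^2-s\big).$$

*Proof.* 1. The right inequality is the convexity of relative entropy. For the left one, use (G2) and then the convexity of $y\mapsto\ln\ell_{\hat v}(y)$:
$$D(\langle\ell_v\rangle Q\|Q)\ge\mathbb E\big\langle\ln\ell_{\hat v}(\sqrt a\,U_1v+Z_1)\big\rangle\ge\mathbb E\ln\ell_{\hat v}(\sqrt a\,U_1\hat v+Z_1)=g(a\|\hat v\|^2).$$

2. Choose a unit vector $e$ with $\hat v=\|\hat v\|e$. Put $z=e\cdot Z_1$, $\omega=\sqrt a\,e\cdot v$ and $\omega_0=\langle\omega\rangle=\sqrt a\|\hat v\|$. The average of (20) over the components of $Z_1$ orthogonal to $e$ is
$$K_\omega(z)=\int dP_U(u)\,e^{\omega uz+suU_1-\omega^2u^2/2}.$$
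Two applications of Jensen's inequality give
$$\mathbb E\ln\langle\ell_{v,s}\rangle\le\mathbb E\ln\langle K_\omega(z)\rangle\le\mathbb E\ln K_{\omega_0}(z)+\ln\langle J(\omega)\rangle,\qquad J(\omega)=\mathbb E\frac{K_\omega(z)}{K_{\omega_0}(z)} .$$

We show that the last term is non-positive. Let $M(z)$ and $S(z)$ be the mean and variance of $u$ under the tilted measure that defines $K_{\omega_0}(z)$. A gaussian shift gives $J(\omega)=\mathbb E\int dP_U(u)\,e^{suU_1}/K_{\omega_0}(z+\omega u)$. Hence
$$J''(\omega)=\omega_0^2\;\mathbb E\int dP_U(u)\,u^2e^{suU_1}\Big(\frac{M^2-S}{K_{\omega_0}}\Big)(z+\omega u).$$
Since $P_U$ is centred, the expectation equals $-\rho_{U,n}^2$ at $\omega=\omega_0=s=0$. It is jointly continuous in $(\omega,\omega_0,s,\rho_{U,n})$ near $(0,0,0,\rho_U)$, by dominated convergence. Indeed, in the bounded case the integrand is at most $Ce^{C|z|}$. In the gaussian case $K_{\omega_0}\ge(1+\omega_0^2)^{-1/2}$, so for $s\le1/2$ the integrand is at most a polynomial times $e^{(u^2+U_1^2)/4}$. Thus $J$ is concave on $[-\sqrt{c_0},\sqrt{c_0}]$ if $c_0$ is small, and $\langle J(\omega)\rangle\le J(\omega_0)=1$.

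It remains to bound $\chi(x)=\mathbb E\ln K_{\sqrt x}(z)$. With $M$ and $S$ taken at $\omega_0=\sqrt x$, gaussian integration by parts gives
$$\chi'(x)=-\tfrac12\mathbb EM^2,\qquad\chi''(x)=-\tfrac12\mathbb E[S^2-2M^2S].$$
At $x=s=0$ the second derivative equals $-\rho_{U,n}^2/2$. By continuity, $\chi$ is concave on $[0,c_0]$ after decreasing $c_0$. At $x=s$ the tilted measure is the posterior of the scalar channel, so $\chi(s)=g(s)$ and $\chi'(s)=-g'(s)$. Bounding $\chi(a\|\hat v\|^2)$ by the tangent at $s$ finishes the proof. ∎

### B.3 Upper bound: Bayesian interpolation path.

**Proposition 4 (Upper bound).** *We have $I((U,V);W)\le n\inf\sup i_n^{\rm pot}+\theta\sqrt n$.*

*Proof.* Fix $r\ge0$. Let $\varphi(t)$ be the expected log-partition function for $N_t$ rows together with the observation $trV+B_{tr}$. Write $\langle-\rangle$ for the posterior average.

By the chain rule, one more row increases the expected log-partition function by $\mathbb ED(\langle\ell_v\rangle Q\|Q)$. This lies in $[0,\theta/2]$ by lemma 2. Now (19), (G1) and lemma 2 give
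$$-\varphi'(t)\ge\mathbb E\Big[ng(a\|\hat v\|^2)-\frac r2\|\hat v\|^2\Big]\ge\Gamma(r).$$
The last step uses the convexity of $g$ and $a\,\mathbb E\|\hat v\|^2\le\theta$. Since $\varphi(1)=m\psi(r)$ and $\varphi(0)\le F+\theta\sqrt n$, maximising over $r$ gives $F\ge F^*-\theta\sqrt n$. ∎

### B.4 Lower bound: interpolation at fixed overlap.

**Proposition 5 (Lower bound).** *We have $I((U,V);W)\ge n\inf\sup i_n^{\rm pot}-C\sqrt{kL\ln n}$.*

*Proof.* We bound $F$ from above in four steps.

*Step 1: signals of large norm.* Let $\mathcal B=\{\|V\|^2>2k\}$. On this event $\|V\|^4\le4(\|V\|^2-k)^2$. Therefore
$$\mathbb P(\mathcal B)\le\kappa/k,\qquad\mathbb E[\|V\|^4;\mathcal B]\le4\kappa k,\qquad n\,\mathbb E[g(a\|V\|^2);\mathcal B]\le Cna^2k\le CL .\tag{21}$$
By (G2), $\mathbb E[\ln\mathcal Z|V]\le ng(a\|V\|^2)$. So $\mathcal B$ contributes at most $CL$ to $F$.

*Step 2: discretisation.* Apply lemma 5 with $\epsilon=1/\lambda$. At a cost of $C\ln n$ in $F$, we may restrict the integral $\mathcal Z$ to $\|v\|\le\|V\|$ and $a\,v\cdot V\ge-1/n$. From now on fix $V$ with $\|V\|^2\le2k$. The restricted domain is covered by the sets
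$$\mathcal A_s=\{v:\|v\|^2\le2k,\ |a\,v\cdot V-s|\le1/n\},\qquad s\in\{0,\tfrac1n,\tfrac2n,\dots\}\cap[0,2\theta].$$
There are at most $n$ of them, and we discard those of zero prior mass. Put
$$f_s=\ln\int_{\mathcal A_s}dP(v)\prod_{i\le n}\ell_{v,s}(Z_i,U_i).$$

Let $\hat u_i(v,s)$ be the mean of $u$ under the tilted measure in (20). It satisfies
$$|\hat u_i|\le C\big(|\sqrt a\,v\cdot Z_i+sU_i|+a\|v\|^2\big).$$
This is explicit in the gaussian case. In the bounded case the mean is Lipschitz in the two tilting parameters and vanishes at the origin. Hence, for $\|v\|^2\le2k$ and $|s|\le3\theta$,
$$\|\hat u(v,s)\|\le C\sqrt\theta\,\Omega,\qquad\Omega=\|Z\|_{\rm op}+\|U\|+\sqrt n .\tag{22}$$
Standard gaussian estimates [21] give $\|\Omega\|_{L^p}\le C\sqrt n$ for $p\le n$. We have $\partial_s\ln\ell_{v,s}(Z_i,U_i)=U_i\hat u_i$. So replacing $a\,v\cdot V$ by $s$ on $\mathcal A_s$ changes the logarithm of the integrand by at most $C\Omega^2/n$, which has bounded mean. The restricted log-partition function thus has conditional mean at most $\mathbb E[\max_sf_s|V]+C\ln n$.

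*Step 3: concentration.* By (22),
$$\|\nabla_Zf_s\|_{\rm F}\le\sqrt{2ak}\;C\sqrt\theta\,\Omega\le C\theta\Omega,\qquad\|\nabla_Uf_s\|\le C\theta\Omega .$$
Apply (G4) with $\Theta=|\cdot|^p$ to the gaussian variables. If $U$ is bounded, changing one $U_i$ changes $f_s$ by at most $C\theta$, and the bounded differences inequality [21] controls the remaining fluctuations. In both cases
$$\|f_s-\mathbb E[f_s|V]\|_{L^p}\le C\theta\sqrt{np},\qquad2\le p\le n .$$
The choice $p=\ln n$ gives $\mathbb E[\max_sf_s|V]\le\max_s\mathbb E[f_s|V]+C\theta\sqrt{n\ln n}$.

*Step 4: interpolation.* Fix $s$ and let $r=2\lambda g'(s)$. Then $r\le\lambda\rho_{U,n}$, and $r\le CL$ by (17). Define
$$\varphi(t)=\mathbb E\Big[\ln\int_{\mathcal A_s}dP(v)\,e^{v\cdot B_{tr}-tr\|v\|^2/2}\prod_{i\le N_t}\ell_{v,s}(Z_i,U_i)\,\Big|\,V\Big].$$
The expected effect of one more row is at least $-\theta$ by Jensen's inequality, and at most $2\theta$ by lemma 2. So (19) applies. Using lemma 2 again, and $nag'(s)=r/2$, we find
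$$-\varphi'(t)=\mathbb E\Big[n\ln\langle\ell_{v,s}\rangle+\frac r2\|\hat v\|^2\Big|V\Big]\le ng(s)+\frac{rs}{2a}.$$
Here the bracket is the Gibbs average at time $t$, and $\ell_{v,s}$ is evaluated on a fresh row.

On $\mathcal A_s$ we have $r\,v\cdot V\ge rs/a-r/\lambda\ge rs/a-1$. Hence $\varphi(1)\le\psi_V(r)-rs/a+1$, and
$$\mathbb E[f_s|V]\le\psi_V(r)+ng(s)-\frac{rs}{2a}+1+2\theta\sqrt n .$$
By the choice of $r$, the point $s$ minimises the convex function $s'\mapsto ng(s')-rs'/(2a)$ on $[0,\infty)$. So its value there is at most $\Gamma(r)$. Therefore
$$\max_s\mathbb E[f_s|V]\le F^*+\sup_{r\le CL}|\psi_V(r)-m\psi(r)|+1+2\theta\sqrt n .$$
By lemma 4 the supremum has mean at most $CL\sqrt k$. Adding the errors and using $F^*\ge0$ gives
$$F\le F^*+C\big(L\sqrt k+\theta\sqrt{n\ln n}+\ln n\big).$$
By (17) the error is $O(\sqrt{kL\ln n})$. ∎

Propositions 4 and 5 prove (10).

## C Concentration of free energies

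Both lemmas concern the vector channel of section 3.1.

**Lemma 3 (Concentration with respect to the noise).** *For any prior with a finite fourth moment,*
$$\mathbb E\max_{r\in\mathcal R}\big(\ln\mathcal Z_r-\psi_X(r)\big)\le19\sqrt{\mathcal E}.$$

*Proof.* Given $X$, the set $\mathcal R$ is finite. For $r>0$, $\ln\mathcal Z_r$ is a smooth function of $B_r$ with gradient $\hat x_r$. Let $B'$ be an independent copy of $B$. We apply (G4) conditionally on $X$, with $\Theta$ the maximum of the coordinates. This bounds the left side by
$$\frac\pi2\,\mathbb E\sup_{r\le T}|M_r|,\qquad M_r=\hat x_r\cdot B'_r .$$
By (G3), $M$ is the scalar product of two independent martingales, so it is a martingale for the filtration generated by $(y,B')$.

Put $K=(\mathbb E\|X\|^4)^{1/2}$ and $R=aK$. Then $\mathbb EM_r^2\le rK$, $\mathbb ET^2=R^2$ and $RK=\mathcal E$. Since $T$ need not be a stopping time, we split its range dyadically. The inequalities of Cauchy–Schwarz, Doob and Markov give
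$$\mathbb E\sup_{r\le T}|M_r|\le2\sqrt{RK}+\sum_{j\ge0}\mathbb P(T>2^jR)^{1/2}\,2\sqrt{2^{j+1}RK}\le\Big(2+\frac{2\sqrt2}{1-2^{-1/2}}\Big)\sqrt{\mathcal E}\le12\sqrt{\mathcal E}.$$
Finally $6\pi<19$. ∎

**Lemma 4 (Concentration with respect to the spike).** *For the prior $P_{X,n}^{\otimes n}$ and all $r,R\ge0$,*
$${\rm Var}\,\psi_X'(r)\le\tfrac94\kappa k,\qquad\mathbb E\sup_{r\le R}|\psi_X(r)-n\psi(r)|\le\tfrac32R\sqrt{\kappa k}.$$

*Proof.* By (12), $\psi_X'(r)$ is the sum of the i.i.d. variables $\mathbb E[X_i\hat x_{r,i}-\hat x_{r,i}^2/2\,|\,X_i]$. Conditional expectation contracts $L^2$ and $L^4$. So each of these variables has $L^2$ norm at most $\frac32\|X_1\|_{L^4}^2=\frac32\sqrt{\kappa\rho}$. This proves the first bound. For the second, bound the supremum by $\int_0^R|\psi_X'-n\psi'|\,dr$. ∎

## D Restriction of the overlap

**Lemma 5 (Positivity at a logarithmic cost).** *Let $\mu$ be the posterior of a square-integrable random vector $X$ given any data. For $\epsilon>0$ let $\mathcal A(x)=\{x':\|x'\|\le\|x\|,\ x\cdot x'\ge-\epsilon\}$. Then*
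$$-\mathbb E\ln\mu(\mathcal A(X))\le2+2\ln\big(3+2\,\mathbb E\|X\|^2/\epsilon\big).$$

*Proof.* Fix $p\in(0,1]$ and put $N=\mathbb E\|X\|^2/\sqrt p$. Let
$$S=\{x:\|x\|^2\le N,\ \mu(\mathcal A(x))\le p\}.$$
If $x\cdot x'\ge-\epsilon$, then $x'\in\mathcal A(x)$ or $x\in\mathcal A(x')$. So the pairs in $S^2$ with this property have $\mu^{\otimes2}$-measure at most $2p\,\mu(S)$. It follows that
$$0\le\Big\|\int_Sx\,d\mu\Big\|^2\le2p\,\mu(S)(N+\epsilon)-\epsilon\,\mu(S)^2,$$
and hence $\mu(S)\le2p(1+N/\epsilon)$.

Given the data, $X$ has law $\mu$. Also $\mathbb P(\|X\|^2>N)\le\sqrt p$. Therefore
$$\mathbb P\big(\mu(\mathcal A(X))\le p\big)\le c\sqrt p,\qquad c=3+2\,\mathbb E\|X\|^2/\epsilon .$$
The left side of the lemma is thus at most $\int_0^\infty\min(1,ce^{-t/2})\,dt=2+2\ln c$. ∎

## E Derivation of the phase transitions

### E.1 The Wigner case: proof of theorem 2

For $t\ge0$ put
$$h_n(t)=\frac{\psi(2Lt)}{\rho L},\qquad h(t)=\mathbb E(tA^2-1)_+,\qquad\phi_n(\gamma)=\max_{t\ge0}\Big\{h_n(t)-\frac{t^2}{4\gamma}\Big\}.$$
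The functions $h_n$ and $h$ are non-decreasing and $1$-Lipschitz, the first by (G1). So all maximisers lie in $[0,2\gamma]$, and (15) reads $\Psi^*=kL\,\phi_n(\gamma)$. The substitution $t=2\gamma u$ shows that $\phi(\gamma)=\max_{t\ge0}\{h(t)-t^2/(4\gamma)\}$.

**Lemma 6 (Scalar channel in the sparse limit).** *For all $r$ and $x$ we have $\ln(1-\rho)\le\psi(r,x)\le rx^2/2$. If $x$ is in the support of $p_X$, then $\psi(2Lt,x)/L\to(tx^2-1)_+$ as $\rho\to0$. Consequently $h_n\to h$ locally uniformly.*

*Proof.* The lower bound comes from the atom at zero, and the upper bound from (G2). Restricting the integral to $|x'-x|\le\epsilon$ and applying Jensen's inequality gives
$$\psi(r,x)\ge-L+\ln p_X([x-\epsilon,x+\epsilon])+\tfrac r2(x^2-\epsilon^2).$$
In the other direction, the exponent is at most $(\sqrt r\,x+z)^2/2$. Hence
$$\psi(r,x)\le\mathbb E\ln\big(1+e^{(\sqrt r\,x+z)^2/2-L}\big)\le\big(\tfrac r2x^2-L\big)_++\sqrt r\,|x|+\tfrac12+\ln2 .$$
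These bounds give the pointwise limit. The zero components contribute $O(1/L)$ to $h_n(t)$, and dominated convergence applies to the others. The common Lipschitz bound makes the convergence locally uniform. ∎

Theorem 1 and lemma 6 give $I(X;W)/(kL)\to\gamma-\phi(\gamma)$. We have $h(t)=\max_b\{t\,w(b)-\pi(b)\}$, with the maximum attained at $b=t^{-1/2}$. Maximising over $t$ first yields
$$\phi(\gamma)=\max_{b\in[0,\infty]}\{\gamma\,w(b)^2-\pi(b)\}.\tag{23}$$
This proves (6) and shows that $\phi$ is convex.

By the envelope theorem in the variable $t$, the one-sided derivatives of $\phi$ are the extreme values of $u^2$ over the maximisers in (5). So the maximiser is unique exactly where $\phi$ is differentiable, which is outside a countable set. At such points $\phi'=u_*^2=w(b)^2$ for every maximiser $b$ in (23).

By (G1), $I(X;W)$ is concave in $\gamma$ and
$$\frac d{d\gamma}\frac{I(X;W)}{kL}={\rm mmse}_n(\gamma)+O(\kappa/k),\tag{24}$$
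where the error comes from the diagonal entries. Derivatives of convergent concave functions converge wherever the limit is differentiable. Hence ${\rm mmse}_n\to1-u_*^2$. We now prove the three properties.

1. By (23), $\phi(\gamma)=0$ exactly when $\gamma\le\gamma_c$. The choice $b=0$ gives $\gamma_c\le1$. The Cauchy–Schwarz inequality gives
$$w(b)^2\le\pi(b)\,\mathbb E[A^4;|A|\ge b],$$
so $\gamma_c\ge1/\kappa$. For $\gamma\in(\gamma_c,2]$, a maximiser $b$ satisfies $\gamma w(b)^2>\pi(b)$, and hence $\mathbb E[A^4;|A|\ge b]\ge\frac12$. Choose $M$ with $\mathbb E[A^4;|A|>M]\le\frac14$. Then $w(b)\ge1/(4M^2)$. Thus $\phi'$ is bounded away from zero to the right of $\gamma_c$, which is the jump.

2. If $w^2\le\pi$, then (23) gives $\phi(\gamma)=(\gamma-1)_+$. Conversely, if $\phi'$ takes only the values $0$ and $1$, then $\phi(\gamma)=(\gamma-\gamma_c)_+$. Above $\gamma_c$ a maximiser has $w(b)=1$, and hence $\pi(b)=1$. So $\gamma_c=1$, which means $w^2\le\pi$.

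3. For a finitely supported $p_X$, (23) is a maximum of finitely many affine functions. ∎

### E.2 The critical window: proof of theorem 3

Put $t_\pm=2\gamma_*u_\pm$, $t_0=(t_-+t_+)/2$ and $\bar t=2\gamma_*+2$. Let
$$f(x)=(t_+x^2-1)_+-(t_-x^2-1)_+ .$$
The two maxima in (5) are equal, so $\mathbb Ef(A)=\gamma_*\Delta>0$. Hence $\sigma^2=\mathbb Ef(A)^2>0$.

*The centre of the window.* Moving from $\gamma_*$ to $\gamma$ adds $ct^2$ to $h(t)-t^2/(4\gamma_*)$, where $c$ has the sign of $\gamma-\gamma_*$. The maximum over $[t_0,\bar t]$ minus the maximum over $[0,t_0]$ then has that same sign, strictly. By lemma 6 and the intermediate value theorem, the corresponding difference for $h_n$ vanishes at some $\gamma_n\to\gamma_*$. The two maximisers $t_n^\pm$ tend to $t_\pm$ by uniform convergence. They correspond to $q_n^\pm=\rho\,t_n^\pm/(2\gamma_n)$.

*Localisation.* Let $\gamma=\gamma_n+\tau/\sqrt k$. For $t\le\bar t$ write
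$$\frac{\Psi_X(2Lt)-kL\,\phi_n(\gamma_n)}{L\sqrt k}=-\sqrt k\,d_n(t)+c_nt^2+\xi_n(t),\tag{25}$$
where
$$d_n(t)=\phi_n(\gamma_n)-h_n(t)+\frac{t^2}{4\gamma_n},\qquad c_n=\frac\tau{4\gamma\gamma_n},\qquad\xi_n(t)=\frac{\psi_X(2Lt)-n\psi(2Lt)}{L\sqrt k}.$$
The function $d_n$ is non-negative and vanishes at $t_n^\pm$. Outside any fixed neighbourhood of $\{t_-,t_+\}$, it is bounded away from zero for large $n$.

The process $\xi_n$ is centred and $\xi_n(0)=0$. Lemma 4 gives $\mathbb E\xi_n'(t)^2\le9\kappa$. So, with $\Xi_n^2=\int_0^{\bar t}\xi_n'(t)^2dt$,
$$|\xi_n(t)-\xi_n(t')|\le\Xi_n|t-t'|^{1/2},\qquad\mathbb E\Xi_n^2\le9\kappa\bar t .$$
Since $k\to\infty$, the maximisers of (25) on $[0,\bar t]$ approach $\{t_-,t_+\}$ in probability. We bound the maximum from above using $d_n\ge0$, and from below by evaluating at $t_n^\pm$. This shows that it differs from $\max_\pm\{\tau u_\pm^2+\xi_n(t_\pm)\}$ by a quantity that tends to zero in probability. Both maxima are bounded in $L^2$, so the difference also tends to zero in $L^1$.

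*Gaussian limit.* Put $f_n(x)=(\psi(2Lt_+,x)-\psi(2Lt_-,x))/L$. Then
$$\xi_n(t_+)-\xi_n(t_-)=\frac1{\sqrt k}\sum_{i\le n}\big(f_n(X_i)-\mathbb Ef_n(X_i)\big).$$
Replacing $f_n$ by $f$ creates a centred error of variance at most $\mathbb E(f_n(A)-f_n(0)-f(A))^2$. This tends to zero by lemma 6 and dominated convergence. The resulting sum has variance tending to $\sigma^2$. It satisfies Lindeberg's condition because $\mathbb Ef(A)^2<\infty$ and $k\to\infty$. So it converges in law to $\sigma z$, and it is bounded in $L^2$. The expected maximum of (25) therefore tends to $\tau u_-^2+\mathbb E(\tau\Delta+\sigma z)_+$.

*Conclusion.* The errors in (14) and (16) are $O(\sqrt{kL}+L)=o(L\sqrt k)$. Hence, at $\gamma=\gamma_n+\tau/\sqrt k$,
$$\frac{I(X;W)-kL(\gamma_n-\phi_n(\gamma_n))}{L\sqrt k}\longrightarrow\tau(1-u_-^2)-\mathbb E(\tau\Delta+\sigma z)_+ .$$
At $\tau=0$ this is (8), by (15). The left side is concave in $\tau$ and the right side is differentiable, so the derivatives converge. By (24) this is (7). ∎

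### E.3 The Wishart case: end of the proof of theorem 4

*The mutual information.* In (18) put $r=2Lt$ and $s=\theta u$. By (17), $ng(\theta u)/(kL)\to\tilde\gamma u^2$ uniformly on $[0,1]$. Hence
$$\frac{F^*}{kL}=\max_{0\le t\le\lambda\rho_{U,n}/(2L)}\Big\{h_n(t)+\min_{u\in[0,1]}(\tilde\gamma u^2-tu)\Big\}+o(1).$$
The inner minimum equals $-t^2/(4\tilde\gamma)$ for $t\le2\tilde\gamma$, and it has slope $-1$ afterwards. Since $h_n$ is $1$-Lipschitz and $\lambda/L\to\infty$, we get $F^*/(kL)\to\phi(\tilde\gamma)$. Moreover $\ln n=\ln k+L+O(1)=o(kL)$, so appendix B gives $F-F^*=o(kL)$. This proves (11).

*The MMSE.* We differentiate with respect to the number of rows. Keep $a$ and $m$ fixed, and let $F_j$ be the value of $F$ with $j$ rows. This model has the form (9), with $\gamma j/n$ in place of $\gamma$. Thus, for every $\zeta>0$,
$$F_{\lfloor\zeta n\rfloor}/(kL)\to\phi(\zeta\tilde\gamma).$$

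Let $F_j'$ and $F_j''$ be the same quantities for the prior conditioned on $\mathcal B^c$ and on $\mathcal B$. The difference $\mathbb P(\mathcal B^c)F_j'+\mathbb P(\mathcal B)F_j''-F_j$ is the mutual information between $\mathbb I(\mathcal B)$ and the data, so it lies in $[0,\ln2]$. By convexity of relative entropy and (21), $0\le\mathbb P(\mathcal B)F_j''\le CLj/n$. So $F'_{\lfloor\zeta n\rfloor}/(kL)$ has the same limit.

Conditioning on $\mathcal B^c$ also changes the MMSE of $V\otimes V$ by only $o(k^2)$. In one direction, reveal $\mathbb I(\mathcal B)$. In the other, use the estimator of the conditioned model, whose norm is at most $2k$, together with (21). We may therefore work with the conditioned prior.

We have $F'_{j+1}-F'_j=\mathbb ED(\langle\ell_v\rangle_jQ\|Q)$, where $\langle-\rangle_j$ is the posterior given $j$ rows. The posteriors form a martingale and relative entropy is convex, so these increments are non-decreasing. If $\phi$ is differentiable at $\tilde\gamma$, it follows that
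$$\frac n{kL}(F'_{n+1}-F'_n)\to\tilde\gamma\,\phi'(\tilde\gamma)=\tilde\gamma\,u_*(\tilde\gamma)^2 .\tag{26}$$

We next expand this increment. For every $\ell\ge0$,
$$\big|\ell\ln\ell-(\ell-1)-\tfrac12(\ell-1)^2\big|\le\tfrac12|\ell-1|^3 .$$
For $\|v\|^2,\|v'\|^2\le2k$ we have
$$\int\ell_v\ell_{v'}\,dQ=\mathbb Ee^{aU_1U_2\,v\cdot v'}=1+\tfrac12\rho_{U,n}^2a^2(v\cdot v')^2+O(\theta^3),\qquad\|\ell_v-1\|_{L^3(Q)}\le C\theta .$$
To see the second estimate, expand in Hermite polynomials:
$$\ell_v(y)-1=\sum_{j\ge2}\frac{(a\|v\|^2)^{j/2}\,\mathbb EU_1^j}{j!}\,{\rm He}_j\Big(\frac{v\cdot y}{\|v\|}\Big).$$
Then use $|\mathbb EU_1^j|\le C^j\sqrt{j!}$ and the hypercontractive bound $\|{\rm He}_j\|_{L^3}\le2^{j/2}\sqrt{j!}$.

Taking $\ell=\langle\ell_v\rangle_n$ now gives
$$F'_{n+1}-F'_n=\tfrac14\rho_{U,n}^2a^2\,\mathbb E\|\langle v\otimes v\rangle_n\|_{\rm F}^2+O(\theta^3).$$
By (17) and (26), $k^{-2}\mathbb E\|\langle v\otimes v\rangle_n\|_{\rm F}^2\to u_*(\tilde\gamma)^2$. Since $k^{-2}\mathbb E[\|V\|^4|\mathcal B^c]\to1$, the normalised MMSE tends to $1-u_*(\tilde\gamma)^2$. ∎

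## F Standard properties of gaussian channels

**(G1) I-MMSE relations** [20]. Let $S$ be a square-integrable vector observed as $\sqrt r\,S+Z$, with $Z$ standard gaussian. Let $\mathcal Z$ be the likelihood ratio of the data with respect to pure noise. Then
$$I(S;\sqrt r\,S+Z)=\frac r2\mathbb E\|S\|^2-\mathbb E\ln\mathcal Z,\qquad\frac d{dr}\mathbb E\ln\mathcal Z=\frac12\mathbb E\big\|\mathbb E[S|\text{data}]\big\|^2 .$$
The derivative is non-decreasing in $r$. Its formula remains valid in the presence of further data that is independent of $Z$ and does not depend on $r$. For scalar $S$, the second derivative equals $\frac12\mathbb E[{\rm Var}(S|\text{data})^2]$.

**(G2) Gibbs' inequality.** If $\ell\ge0$ and $\int\ell\,dQ=1$, then $\int\ln\ell\,dP\le D(P\|Q)$.

**(G3) Continuous-time channel** (see [20]). For $y_r=rX+B_r$ we have $\hat x_r=\mathbb E[X|(y_s)_{s\le r}]$, so $\hat x$ is a martingale for the filtration of $y$. Itô's formula gives
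$$\ln\mathcal Z_r=\int_0^r\hat x_s\cdot dB_s+\int_0^r\big(X\cdot\hat x_s-\tfrac12\|\hat x_s\|^2\big)\,ds .$$
The stochastic integral has mean zero given $X$.

**(G4) Maurey–Pisier inequality** [19, Theorem 2.2]. Let $\xi,\xi'$ be independent copies of a centred gaussian vector in $\mathbb R^d$. Let $f:\mathbb R^d\to\mathbb R^N$ be locally Lipschitz with $f(\xi)$ integrable, and let $\Theta:\mathbb R^N\to\mathbb R$ be convex. Then
$$\mathbb E\,\Theta\big(f(\xi)-\mathbb Ef(\xi)\big)\le\mathbb E\,\Theta\big(\tfrac\pi2\,Df(\xi)\,\xi'\big).$$
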